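# A short proof of the Grelier–Raja characterization of subspaces of Hilbert generated spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grelier and Raja characterized the subspaces of Hilbert generated Banach spaces by a measure of super weak noncompactness. Their proof develops a quantitative renorming theory, constructs a uniformly Gâteaux smooth norm, and then applies a theorem of Fabian, Godefroy and Zizler. We give a short self-contained proof that uses neither renorming nor that theorem, which becomes a corollary. The method also shows that every super weakly compactly generated space is generated by a uniformly weakly null set, answering a question of Grelier and Raja.

## 1. Introduction

Banach spaces are real and subspaces are closed. A set is *linearly dense* if its linear span is dense. A Banach space is *Hilbert generated* if some bounded operator from a Hilbert space into it has dense range. A compact space is *uniform Eberlein* if it is homeomorphic to a weakly compact subset of a Hilbert space.

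Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For a bounded set $A\subset X$, let $A^{\mathcal U}$ consist of the elements of the ultrapower $X^{\mathcal U}$ represented by sequences in $A$. Put
$$
\gamma(A)=\sup\{\operatorname{dist}(u,X):u\in\overline A^{\,w^*}\subset X^{**}\},
\qquad \Gamma(A)=\gamma(A^{\mathcal U}),
$$
where the last $\gamma$ is computed in $X^{\mathcal U}$. We prove the main theorem of Grelier and Raja [GR, Theorem 1.2].

**Theorem.** *For a Banach space $X$ the following are equivalent.*

- (i) *$X$ is a subspace of a Hilbert generated space.*
- (ii) *$(B_{X^*},w^*)$ is a uniform Eberlein compact.*
- (iii) *For every $\varepsilon>0$ there are sets $A_n^\varepsilon$ with $B_X=\bigcup_{n=1}^\infty A_n^\varepsilon$ and $\Gamma(A_n^\varepsilon)<\varepsilon$.*

### The known proof

The equivalence (i)⇔(ii) is due to Benyamini, Rudin and Wage [BRW], and (i)⇒(iii) is easy. The difficulty is to obtain (i) or (ii) from (iii). The only earlier proof I know is that of [GR], which has five stages:

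1. The estimate $\Gamma(\operatorname{conv}A)\le4\Gamma(A)$, imported from [GR2].
2. A passage from convex sets to operators, and the duality estimate $\Gamma(T^*)\le2\Gamma(T)$.
3. A quantitative version of Beauzamy's renorming theorem for dual norms, based on the theory of $\varepsilon$-uniformly convex functions in [GR2].
4. The construction of a weak\* uniformly rotund dual norm, hence of a uniformly Gâteaux smooth norm on $X$.
5. The theorem of Fabian, Godefroy and Zizler [FGZ] that such a norm implies (i). This theorem itself rests on projectional resolutions and induction on density.

### What is new

We prove (iii)⇒(ii) directly. The key is Lemma 3. If one functional is large on many blocks of a projectional resolution, then its compositions with the projections form a long triangular system in the sense of James. A bound on $\Gamma$ forbids this.

This observation replaces stages 1–4 and the use of smoothness in stage 5. The projections and the induction remain, and we prove both in full. The proof of all three equivalences is in Sections 2 and 3. It uses only elementary duality (Hahn–Banach and Banach–Alaoglu), the Stone–Weierstrass theorem and transfinite induction.

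Section 4 is not needed for the Theorem. It recovers the further equivalences of [GR, Theorem 5.2], including the theorem of [FGZ], and answers [GR, Problem 6.7].

### Credit for the ingredients

Lemma 1 is the easy half of James's criterion [J], proved by Grothendieck's double-limit argument. For quantitative versions see [FHMZ] and [GR, Section 3].

Lemma 2 is known from the work of Amir and Lindenstrauss [AL], Vašák [V], and Fabian, Montesinos and Zizler [FMZ]. We prove it by a closing-off argument in the tradition of Gul'ko [G]; compare [K].

Building a generating set by induction on density is the scheme of [FGZ], recently used for $\ell_p$-generation in [FZXL]. The embedding into Hilbert space and the implication (ii)⇒(i) follow the ideas of [BS, BRW]. The argument for (i)⇒(iii) is that of [GR].

## 2. Three lemmas

Both $\gamma$ and $\Gamma$ are monotone, absolutely homogeneous, and at most $1$ on the unit ball. They are subadditive because $\overline{A+B}^{\,w^*}=\overline A^{\,w^*}+\overline B^{\,w^*}$ and $(A+B)^{\mathcal U}=A^{\mathcal U}+B^{\mathcal U}$.

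If $X$ is a subspace of $W$ and $A\subset X$ is bounded, then, with subscripts indicating the ambient space,
$$
\gamma_X(A)\le2\gamma_W(A),\qquad
\Gamma_X(A)\le2\Gamma_W(A),\qquad
\gamma_X(A)\le2\Gamma_X(A). \tag{1}
$$
Indeed, let $u\in X^{**}\subset W^{**}$ and $w\in W$. Every $f\in B_{W^*}$ vanishing on $X$ satisfies $f(w)=(w-u)(f)\le\|w-u\|$. Hence $\operatorname{dist}(w,X)\le\|w-u\|$, and so $\operatorname{dist}(u,X)\le2\|w-u\|$. This proves the first inequality. The other two follow by applying it to $X^{\mathcal U}\subset W^{\mathcal U}$ and to the diagonal embedding $X\subset X^{\mathcal U}$. In particular, (iii) passes to subspaces.

Call $x_1,\dots,x_n\in X$ an *$\varepsilon$-triangular sequence* if there are $f_1,\dots,f_n\in B_{X^*}$ with
$$
f_i(x_j)\ge\varepsilon\quad(j\le i),\qquad f_i(x_j)=0\quad(j>i). \tag{2}
$$

**Lemma 1.** *If $\Gamma(A)<\varepsilon/2$, then the $\varepsilon$-triangular sequences in $A$ have bounded length.*

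*Proof.* Otherwise, for each $n$ choose $x_j^n\in A$ and $f_i^n\in B_{X^*}$, for $i,j\le n$, satisfying (2). Let $x_j\in A^{\mathcal U}$ be the class of $(x_j^n)_n$. Define $f_i\in B_{(X^{\mathcal U})^*}$ by $f_i((z_n)_n)=\lim_{n,\mathcal U}f_i^n(z_n)$. The finitely many undefined terms do not matter, and (2) now holds for all $i,j\in\mathbb N$.

Take weak\* cluster points $u\in(X^{\mathcal U})^{**}$ of $(x_j)$ and $f\in B_{(X^{\mathcal U})^*}$ of $(f_i)$. Then $u(f_i)=0$ for all $i$. Also $f(x_j)\ge\varepsilon$ for all $j$, so $u(f)\ge\varepsilon$. For every $z\in X^{\mathcal U}$,
$$
\varepsilon\le u(f-f_i)\le2\|u-z\|+(f-f_i)(z).
$$
The last term clusters at $0$. Thus $\operatorname{dist}(u,X^{\mathcal U})\ge\varepsilon/2$, a contradiction. ∎

**Lemma 2.** *Let $X$ satisfy (iii) and have density $\kappa>\aleph_0$. There are subspaces $X_\alpha$ $(\alpha<\kappa)$ of density less than $\kappa$, with linearly dense union, and projections $P_\alpha$ $(\alpha<\kappa)$ on $X$ of norm at most $1$, such that for $x\in X_\beta$*
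$$
P_\alpha x=x\quad(\beta<\alpha),\qquad P_\alpha x=0\quad(\beta\ge\alpha). \tag{3}
$$

*Proof.* Let $\mathcal A$ be the countable family of finite intersections of the sets $A_n^{1/k}$, $n,k\in\mathbb N$. For $F\subset B_{X^*}$, an *$F$-box* is a finite intersection of sets $\{x:p<f(x)<q\}$ with $f\in F$ and $p,q\in\mathbb Q$. Call a pair $(S,F)$, with $S\subset X$ and $F\subset B_{X^*}$, *good* if

- (a) $\|y\|=\sup_{f\in F}|f(y)|$ for all $y\in\operatorname{span}S$, and hence for all $y\in\overline{\operatorname{span}}\,S$;
- (b) $S$ meets every nonempty set $A\cap V$, where $A\in\mathcal A$ and $V$ is an $F$-box.

The union of an increasing chain of good pairs is good. Also, any pair of sets of cardinality at most $\lambda$, where $\lambda$ is infinite, is contained in a good pair with the same bound. To see this, add at most $\lambda$ functionals to secure (a), then at most $\lambda$ points to secure (b). Repeat countably many times and take the union.

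*A good pair gives a projection.* Let $Y=\overline{\operatorname{span}}\,S$ and $x\in B_X$. Consider the sets $S\cap A\cap V$, where $A\in\mathcal A$ and the $F$-box $V$ both contain $x$. They are nonempty by (b), and their family is closed under finite intersections. So their weak\* closures have a common point $u\in B_{X^{**}}$, and $u(f)=f(x)$ for all $f\in F$.

For each $k$, the point $x$ lies in some $A_n^{1/k}$, so $\operatorname{dist}(u,X)\le2/k$ by (1). Therefore $u\in X$. As $u$ is in the weak closure of $S$, it lies in $B_Y$.

By scaling, every $x\in X$ agrees on $F$ with some $Px\in Y$ satisfying $\|Px\|\le\|x\|$. By (a), only one element of $Y$ can agree with $x$ on $F$. Thus $P$ is a linear projection of norm at most $1$, with range $Y$ and kernel $\bigcap_{f\in F}\ker f$.

*The chain.* Let $\{z_\alpha:\alpha<\kappa\}$ be dense in $X$. Start with $S_0=\{0\}$, $F_0=\{0\}$ and $P_0=0$. For $0<\alpha<\kappa$, choose increasing good pairs $(S_\alpha,F_\alpha)$ of cardinality at most $|\alpha|+\aleph_0$, with $z_\alpha\in S_{\alpha+1}$ for every $\alpha<\kappa$, taking unions at limit ordinals. Let $P_\alpha$ be the corresponding projections. Their ranges $Y_\alpha$ increase and their kernels decrease. Hence
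$$
X_\alpha=Y_{\alpha+1}\cap\ker P_\alpha
$$
satisfies (3) and has density less than $\kappa$.

We have $Y_{\alpha+1}=Y_\alpha+X_\alpha$, and $Y_\alpha=\overline{\bigcup_{\beta<\alpha}Y_\beta}$ at limit ordinals. By induction, the closed span of the $X_\alpha$ contains every $Y_\alpha$, so it equals $X$. ∎

**Lemma 3.** *In the setting of Lemma 2, suppose that the $\varepsilon$-triangular sequences in $A\subset X$ have length at most $N$. Then, for each $f\in B_{X^*}$, the set $\{x\in A:f(x)>\varepsilon\}$ meets $X_\alpha$ for at most $N$ indices $\alpha$.*

*Proof.* Let $\alpha_1<\dots<\alpha_n$ and $x_j\in A\cap X_{\alpha_j}$ with $f(x_j)>\varepsilon$. By (3), the functionals $f_i=f\circ P_{\alpha_i+1}\in B_{X^*}$ satisfy (2). Hence $n\le N$. ∎

## 3. Proof of the Theorem

### (iii)⇒(ii)

Define the *order* of a set $E\subset X$ as
$$
\sup_{f\in B_{X^*}}\big|\{x\in E:f(x)>1\}\big|.
$$

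**Claim.** *Every space $X$ satisfying (iii) has a linearly dense subset $D$ that is closed under multiplication by rationals and is a countable union of sets of finite order.*

By inserting empty sets, such a union can always be written as $\bigcup_nD_n$ with $D_n$ of order at most $n$.

We prove the Claim by induction on the density of $X$. If $X$ is separable, take $D$ countable and split it into singletons.

Otherwise, take the subspaces $X_\alpha$ of Lemma 2. They satisfy (iii) and have smaller density. So they contain sets $D^\alpha=\bigcup_nD_n^\alpha$ as in the Claim, with $D_n^\alpha$ of order at most $n$. The set $D=\bigcup_\alpha D^\alpha$ is linearly dense in $X$ and closed under multiplication by rationals.

Enumerate the sets $kA_n^{1/(2k)}$, $k,n\in\mathbb N$, as $C_1,C_2,\dots$. They cover $X$, and $\Gamma(C_m)<1/2$. By Lemma 1, the $1$-triangular sequences in $C_m$ have length at most some $N_m$. Now $D$ is the union of the countably many sets
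$$
D_{m,n}=C_m\cap\bigcup_\alpha D_n^\alpha .
$$
Let $f\in B_{X^*}$. By Lemma 3, the points of $D_{m,n}$ at which $f>1$ come from at most $N_m$ indices $\alpha$. Each index contributes at most $n$ points. So $D_{m,n}$ has order at most $nN_m$, and the Claim is proved.

Write $D=\bigcup_nD_n$ with $D_n$ of order at most $n$. Put $I=\{(n,x):x\in D_n\}$ and $\theta(t)=\min\{1,\max\{0,t-1\}\}$. Define
$$
\Phi:B_{X^*}\to\ell_2(I),\qquad \Phi(f)(n,x)=2^{-n}\theta(f(x)).
$$
Then $\|\Phi(f)\|^2\le\sum_n n4^{-n}$. Since $\Phi$ is bounded and its coordinates are weak\* continuous, it is weak\*-to-weak continuous.

If $f\ne g$, choose $x\in D$ with $f(x)\ne g(x)$. Interchanging $f$ and $g$ and changing the sign of $x$ if necessary, we find a rational $r>0$ with $g(x)<r<f(x)$. Then $y=x/r\in D$ satisfies $\theta(g(y))=0<\theta(f(y))$. So $\Phi$ is injective. By compactness, it is a homeomorphism onto a weakly compact subset of $\ell_2(I)$.

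### (ii)⇒(i)

Identify $K=(B_{X^*},w^*)$ with a weakly compact subset of $\frac12B_{\ell_2(I)}$, for some set $I$. Let $J$ be the set of finite sequences in $I$. For $s=(i_1,\dots,i_n)\in J$, define $p_s\in C(K)$ by $p_s(t)=t_{i_1}\cdots t_{i_n}$, with $p_\emptyset=1$. For $t\in K$,
$$
\sum_{s\in J}p_s(t)^2=\sum_{n\ge0}\|t\|^{2n}\le\frac43 .
$$
By Cauchy–Schwarz, $e_s\mapsto p_s$ extends to a bounded operator $\ell_2(J)\to C(K)$. Its range contains all polynomials in the coordinates, so it is dense by Stone–Weierstrass. Finally, $X$ embeds isometrically in $C(K)$ by evaluation.

### (i)⇒(iii)

Let $X\subset W$, and let $T:H\to W$ have dense range, where $H$ is a Hilbert space. The set $(TB_H)^{\mathcal U}$ lies in $T^{\mathcal U}(B_{H^{\mathcal U}})$, which is weakly compact because $H^{\mathcal U}$ is a Hilbert space. So $\Gamma_W(TB_H)=0$. The sets
$$
A_n^\varepsilon=B_X\cap\big(nTB_H+\tfrac\varepsilon3B_W\big)
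$$
cover $B_X$. By (1), $\Gamma_X(A_n^\varepsilon)\le2\Gamma_W(A_n^\varepsilon)\le2\varepsilon/3<\varepsilon$.

This completes the proof of the Theorem. ∎

## 4. Two complements

### 4.1. Linearly dense sets and smooth norms

A norm is *uniformly Gâteaux smooth* if, for every $h\in X$,
$$
\sup_{\|x\|=1}\big(\|x+th\|+\|x-th\|-2\big)=o(t)\qquad(t\to0).
$$

**Corollary** ([GR, Theorem 5.2] and [FGZ]). *Conditions (i)–(iii) are also equivalent to each of the following.*

- (iv) *Some linearly dense set $E\subset X$ is, for every $\varepsilon>0$, a countable union of bounded sets with $\Gamma<\varepsilon$.*
- (v) *$X$ has an equivalent uniformly Gâteaux smooth norm.*

*Proof.* The implication (iii)⇒(iv) is trivial.

(iv)⇒(iii). For each finite sequence $q_1,\dots,q_r$ of rationals, write $E=\bigcup_nE_n$ with $\Gamma(E_n)\sum_i|q_i|<\varepsilon/2$. The sets
$$
B_X\cap\big(q_1E_{n_1}+\dots+q_rE_{n_r}+\tfrac\varepsilon2B_X\big)
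$$
have $\Gamma<\varepsilon$. There are countably many of them in all, and they cover $B_X$.

(i)⇒(v). This is the classical transfer argument [DGZ, Chapter II]. With $T:H\to W$ as above, the formula $|w|^2=\inf_{h\in H}(\|w-Th\|^2+\|h\|^2)$ defines an equivalent norm on $W$. The parallelogram law gives
$$
|w+tTh|^2+|w-tTh|^2\le2|w|^2+2t^2\|h\|^2 .
$$
So $|w+tTh|+|w-tTh|\le2+t^2\|h\|^2$ when $|w|=1$. The smoothness condition therefore holds for a dense set of directions, and by the triangle inequality for all directions. Restrict this norm to $X$.

(v)⇒(ii). Condition (ii) is invariant under renorming, since each of the two dual balls is a weak\* closed subset of a multiple of the other. So we may assume that the given norm is uniformly Gâteaux smooth and verify (iii).

Fix $\varepsilon>0$. Let $A_n$ be the set of $h\in B_X$ such that
$$
\|x+h/n\|+\|x-h/n\|\le2+\varepsilon/n \tag{4}
$$
for all unit vectors $x$, and hence, by convexity, for all $x\in B_X$. These sets are symmetric and cover $B_X$.

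Put $W=X^{\mathcal U}$, and let $C$ be the weak\* closure of $A_n^{\mathcal U}$ in $W^{**}$. Inequality (4) passes to $x\in B_W$ and $h\in A_n^{\mathcal U}$. By Goldstine's theorem and weak\* lower semicontinuity of the norm, it passes to $x\in B_{W^{**}}$ and $h\in C$.

Let $\varphi\in W^{***}$ have norm one and vanish on $W$. Choose $v\in B_{W^{**}}$ with $\varphi(v)>1-\varepsilon/n$, and then $f\in B_{W^*}$ with $v(f)>1-\varepsilon/n$. For $u\in C$, (4) gives
$$
\varphi(v+u/n)+(v-u/n)(f)\le2+\varepsilon/n,
\qquad\text{so}\qquad \varphi(u)\le u(f)+3\varepsilon .
$$
Taking $u=-h$ with $h\in A_n^{\mathcal U}$ shows that $f\le3\varepsilon$ on $A_n^{\mathcal U}$, hence on $C$. Thus $\varphi\le6\varepsilon$ on $C$. By Hahn–Banach, $\Gamma(A_n)\le6\varepsilon$. Since $\varepsilon$ is arbitrary, (iii) holds. ∎

### 4.2. A question of Grelier and Raja

A space is *super weakly compactly generated* if it has a linearly dense weakly compact subset $K$ with $\Gamma(K)=0$. A set $E$ is *uniformly weakly null* if, for every $\varepsilon>0$,
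$$
\sup_{f\in B_{X^*}}\big|\{x\in E:|f(x)|>\varepsilon\}\big|<\infty .
$$
The following answers [GR, Problem 6.7]. For density $\aleph_1$, compare [FGHZ, Theorem 4]. As far as I know, the general case is new.

**Proposition.** *Every super weakly compactly generated space $X$ has a linearly dense uniformly weakly null subset.*

*Proof.* We repeat the induction of Section 3, keeping track of all $\varepsilon$ at once.

Replace $K$ by $K\cup(-K)\cup\{0\}$. Let $K_m=K+\dots+K$, with $m$ terms, and let $G=\bigcup_mK_m$, an additive group. Each $K_m$ is weakly compact and $\Gamma(K_m)=0$. By Lemma 1, the $\varepsilon$-triangular sequences in $K_m$ have length at most some $N_m(\varepsilon)\ge1$. By Hahn–Banach, the same bound holds for $K_m\cap Z$ in any subspace $Z$.

For a finite sequence $s=(m_1,\dots,m_r)$ of positive integers, say that $E$ is *$s$-small* if
$$
\big|\{x\in E:f(x)>\varepsilon\}\big|\le N_{m_1}(\varepsilon)\cdots N_{m_r}(\varepsilon)
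\qquad(f\in B_{X^*},\ \varepsilon>0).
$$
We prove the following by induction on density:

*If $Z$ is a subspace of $X$ in which $G\cap Z$ is linearly dense, then there are $s$-small sets $D_s\subset G\cap Z$ whose union is linearly dense in $Z$.*

If $Z$ is separable, singletons suffice. Otherwise, note that $Z$ satisfies (iv) by (1), and hence (iii). Apply Lemma 2 to $Z$, including among the sets $A_n^1$ a positive multiple of each $K_m\cap Z$ that lies in $B_Z$. We obtain projections $P_\alpha$ and subspaces $Z_\alpha$.

In that construction, $Px$ lies in the weak closure of every $A\in\mathcal A$ containing $x$. Hence each $P_\alpha$ maps $K_m\cap Z$ into itself. So $P_{\alpha+1}-P_\alpha$, which projects $Z$ onto $Z_\alpha$, maps $G\cap Z$ into $G\cap Z_\alpha$. It follows that $G\cap Z_\alpha$ is linearly dense in $Z_\alpha$.

The induction hypothesis gives $s$-small sets $D_s^\alpha\subset G\cap Z_\alpha$. Put
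$$
D_\emptyset=\emptyset,\qquad D_{(m,s)}=K_m\cap\bigcup_\alpha D_s^\alpha .
$$
By Lemma 3, $D_{(m,s)}$ is $(m,s)$-small. The union of these sets is $\bigcup_{\alpha,s}D_s^\alpha$, which is linearly dense in $Z$. This completes the induction.

Now take $Z=X$ and enumerate the bounded sets $D_s\cap K_m$ as $E_1,E_2,\dots$. Each is uniformly weakly null, by smallness applied to $f$ and $-f$. Choose $0<t_j\le1$ with $t_jE_j\subset j^{-1}B_X$. Then $\bigcup_jt_jE_j$ is linearly dense. It is uniformly weakly null because, for a given $\varepsilon$, only the finitely many indices $j<1/\varepsilon$ contribute. ∎
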